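\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{de}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\bA}{\mathbb{A}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Sh}{Sh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title{The ordinal dimension of a polynomial functor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bik, Danelon and Draisma proved that polynomial functors over a ring with Noetherian spectrum satisfy the descending chain condition on closed subsets. We give a sharp quantitative form of this theorem. We compute the ordinal Krull dimension of every polynomial functor with projective values over a finite-dimensional Noetherian ring; this includes $\ZZ$ and fields of any characteristic. Over an algebraically closed field we also compute the ordinal length of the lattice of closed subsets, in terms of that for the largest quotient of at most quadratic growth. For forms of degree $d\geq3$ the two ordinals are $\omega^{d-1}$ and $\omega^{\omega^{d-1}}$. An explicit bound on the length follows in the full generality of the Noetherianity theorem.
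\end{abstract}

\maketitle

\section{Introduction and main theorem}

\subsection{Summary}
Let $R$ be a commutative ring. A \emph{polynomial functor} $P$ will mean a strict polynomial functor of finite degree from finitely generated free $R$-modules to finitely generated $R$-modules. A closed subset $X$ of $\bA_P$ consists of a closed subset $X(V)$ of the affine space of $P(V)$ for every $V$, such that $P(\varphi)$ maps $X(V)$ into $X(W)$ for all linear maps $\varphi$ with entries in an $R$-domain; see \cite{BDD} for the foundations. Descending chains of closed subsets stabilise. This is due to Draisma \cite{Dr} when $R$ is an infinite field, and to Bik--Danelon--Draisma \cite[Theorem 2]{BDD} whenever $\Spec(R)$ is Noetherian.

Two ordinals measure how long such chains can be. The \emph{length} of a closed subset and the \emph{dimension} of an irreducible closed subset are
\begin{align*}
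\ell(X)&=\sup\{\ell(Y)+1\mid Y\subsetneq X\text{ closed}\},\\
\dim X&=\sup\{\dim Y+1\mid Y\subsetneq X\text{ closed and irreducible}\}.
\end{align*}
The dimension of a reducible set is the largest dimension of a component. Applied to $\Spec(R)$, the definition gives an ordinal $\dim R$, which is the Krull dimension when that is finite. The Noetherianity theorem is precisely the assertion that $\ell(\bA_P)$ exists. Our aim is to find the values of these ordinals.

Let $P$ be a polynomial functor over an algebraically closed field $K$. Its \emph{growth degree} is the degree of the polynomial $n\mapsto\dim P(K^n)$. In positive characteristic this can be smaller than the degree of $P$: Frobenius twists have growth degree one. Let $P^{\leq e}$ be the largest quotient of $P$ of growth degree at most $e$, and let $m_e=m_e(P)$ be the number of composition factors of $P^{\leq e}$ of growth degree exactly $e$. Define
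\[
\delta(P):=\cdots+\omega^3m_4+\omega^2m_3+\omega\,m_2+\binom{m_1+1}{2}+m_0.
\]
In characteristic zero, $m_e$ is just the number of Schur functors of degree $e$ in $P$. For a functor $P$ over $R$ and $\fp\in\Spec(R)$, we write $P_\fp$ for its base change to an algebraic closure of the residue field of $\fp$.

\begin{thm}\label{thm:Main}
Let $R$ be a nonzero Noetherian ring of finite Krull dimension, and let $P$ be a polynomial functor over $R$ whose values are projective. Then
\[
\dim\bA_P=\max_{\fp\in\Spec(R)}\bigl(\delta(P_\fp)+\hgt\fp\bigr).
\]
In particular, $\dim\bA_P=\delta(P_{\overline K})$ for every polynomial functor over any field $K$.
\end{thm}

\begin{thm}\label{thm:Length}
Let $P$ be a polynomial functor over an algebraically closed field, and put $\alpha=\cdots+\omega^3m_4+\omega^2m_3$. Then
\[
\ell(\bA_P)=\omega^{\alpha}\cdot\ell(\bA_{P^{\leq2}}).
\]
In particular, $\ell(\bA_P)=\omega^{\delta(P)}$ if $P^{\leq2}=0$.
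\end{thm}

Under exactly the hypotheses of \cite[Theorem 2]{BDD} we obtain the following.

\begin{cor}\label{cor:General}
Let $R$ have Noetherian spectrum, let $d\geq1$, and let $P$ be any polynomial functor over $R$ of degree at most $d$. Then
\[
\ell(\bA_P)<\omega^{\omega^d\cdot(\dim R+1)}.
\]
If $\dim R$ is finite, then $\ell(\bA_P)<\omega^{\omega^d}$. Already over an algebraically closed field, no smaller ordinal bounds $\ell(\bA_P)$ for all $P$ of degree at most $d$.
\end{cor}

The formula in Theorem~\ref{thm:Main} does not extend to all rings with Noetherian spectrum. It fails for the constant functor $R$ when $R$ is a one-dimensional local domain with $\dim R[x]=3$, and such domains exist \cite{Sei}. We do not determine the factor $\ell(\bA_{P^{\leq2}})$ in Theorem~\ref{thm:Length} in general; it is at most $\omega^{\delta(P^{\leq2})}$.

\subsection{Structure of the paper}
Section~\ref{sec:Prelim} collects basic facts and treats growth degree one. Section~\ref{sec:Tangent} proves a form of generic smoothness that is uniform in $V$. Section~\ref{sec:Trans} contains the central construction: weighted tangent cones attach to an irreducible closed subset a subfunctor whose composition factors of top growth degree can only be lost when the subset shrinks. Section~\ref{sec:Rich} constructs enough closed subsets for the lower bounds, and Section~\ref{sec:Proof} completes the proofs. We use \cite[Theorem 2]{BDD} throughout.

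\subsection{A class of examples}
Let $P$ be a quotient of $V\mapsto V^{\otimes d}$ with $d\geq2$. It is generated by its weight space of weight $(1,\ldots,1)$, so all its nonzero quotients have growth degree $d$. Thus $m_e=0$ for $e<d$, and $m_d$ is the length of that weight space as a representation of the symmetric group.

\begin{ex}
Let $P=S^{d_1}\oplus\cdots\oplus S^{d_k}$ with $d_1\geq\cdots\geq d_k\geq2$, the functor that occurs in work on Stillman's conjecture. Over any field,
\[
\dim\bA_P=\omega^{d_1-1}+\cdots+\omega^{d_k-1},
\]
and over $\ZZ$ one must add $1$. If $d_k\geq3$ and the field is algebraically closed, then $\ell(\bA_P)=\omega^{\dim\bA_P}$.
\end{ex}

\begin{ex}
The functor $V^{\otimes3}$ has dimension $\omega^2\cdot6$ in characteristic $3$, dimension $\omega^2\cdot4$ in all other characteristics, and dimension $\omega^2\cdot6+1$ over $\ZZ$. The dimension also distinguishes $\ZZ$-forms. It is $\omega+1$ for $S^2$ but $\omega+2$ for symmetric two-tensors, since the latter have a Frobenius twist as a quotient in characteristic $2$.
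\end{ex}

\subsection{Further relations to the literature}
Noetherianity has been extended to classical groups \cite{ES} and to infinite powers \cite{CDDEF,Dan}, while its ideal-theoretic version fails in positive characteristic \cite{Gan}. These results are qualitative. The closest precedent for Theorem~\ref{thm:Main} known to us is the value $\binom{m+1}2$ for $P(V)=V^{\oplus m}$, due to Sam--Snowden \cite{SS}. Ordinal lengths and dimensions of Noetherian rings and modules were studied by Bass \cite{Bass} and Gulliksen \cite{Gul}.

Eventual polynomiality of $\dim X(K^n)$ appears in \cite{BDD,BDES}. Over fields, Proposition~\ref{prop:Smooth} is closely related to the shift theorems of \cite{BDES,BDS} and to the work on singular loci in \cite{CDS}. Our proof of it borrows the notion of leaders from differential algebra \cite{Kol}. The device of substituting $(\id,t\varphi)$ in an equation and expanding in $t$ is Draisma's \cite{Dr}, and Corollary~\ref{cor:Pullback} is a relative of the bounded strength theorem of \cite{BDE}.

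\section{Preliminaries}\label{sec:Prelim}

\subsection{Irreducible closed subsets}
Unless stated otherwise, $\Spec(R)$ is Noetherian and $P$ has projective values. We write $P(n)=P(R^n)$. Then $X(n):=X(R^n)$ is an ordinary closed subset of the spectrum of $R[P(n)]$, the symmetric algebra on $P(n)^*$. We use the standard inclusions and projections between the $R^n$ without comment. The shift $\Sh_UP$ is the functor $V\mapsto P(U\oplus V)$.

For $h\in R[P(u)]$, let $Z_h$ be the largest closed subset on which $h$ vanishes. It consists of the points $x$ for which $h(P(\varphi)x)$ is zero as a polynomial in the entries of $\varphi$.

\begin{lm}
A closed subset $X$ is irreducible if and only if all $X(n)$ are.
\end{lm}
\begin{proof}
If $fg$ vanishes on $X(u)$, then $X\subseteq Z_f\cup Z_g$, because a polynomial ring over a domain is a domain. This proves one implication. Conversely, if all $X(n)$ are irreducible and $X=Y\cup Z$, then one of $Y,Z$ agrees with $X$ for arbitrarily large $n$, and hence for all $n$.
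\end{proof}

Consequently, for $n\gg0$ the components of $X(n)$ come from the components of $X$. If $X$ is irreducible, let $\fp_X\subseteq R$ be the prime ideal of constants that vanish on $X$, and let $d_X(n)$ be the dimension of the fibre of $X(n)$ over $\fp_X$. We need two standard facts.
\begin{enumerate}
\item[(D1)] Every fibre of $X(n)\to\Spec(R)$ has dimension at least $d_X(n)$ at each of its points \cite[13.1.3]{EGA}.
\item[(D2)] If $R$ is Noetherian of finite dimension and $Y\subseteq X$ is irreducible, then $d_Y(n)\leq d_X(n)+\dim R$ \cite[Theorem 15.5]{Mat}.
\end{enumerate}

\begin{lm}\label{lm:Closure}
Let $K$ be a field. Every descending chain of irreducible closed subsets of $\bA_P$ lifts to such a chain over $\overline K$ with the same functions $d_X$. Moreover, $\dim\bA_P=\dim\bA_{P_{\overline K}}$.
\end{lm}
\begin{proof}
The ring extensions involved are integral. Hence taking images maps irreducible closed subsets over $\overline K$ to irreducible closed subsets over $K$, and preserves strict inclusions and the functions $d_X$. If $X'$ has image $X$ and $Y\subseteq X$ is irreducible, then $X'\cap Y_{\overline K}$ has image $Y$, and so does one of its finitely many components. Both assertions follow.
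\end{proof}

\subsection{Ordinals}
The rank function of a well-founded poset is bounded above by every strictly increasing ordinal-valued function on it. For example, if $X$ has components $X_1,\ldots,X_k$, listed by non-increasing dimension, then
\begin{equation}\label{eq:Sum}
\ell(X)\leq\omega^{\dim X_1}+\cdots+\omega^{\dim X_k}.
\end{equation}
Indeed, on passing to a proper closed subset, each component either survives or is replaced by finitely many of smaller dimension, and not all survive.

\subsection{Growth degree}
Let $K$ be algebraically closed, and let $p$ be its characteristic if that is positive and $1$ otherwise. By the Friedlander--Suslin lemma \cite[Theorem 3.2]{FS}, evaluation at $K^n$ with $n\geq d$ identifies functors of degree at most $d$ with modules over a finite-dimensional algebra. So these functors have finite length, only finitely many are simple, and the simple functors over an extension field are the base changes of those over $K$.

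Sorting the weights of the diagonal torus by their supports gives
\begin{equation}\label{eq:Binom}
\dim P(n)=\sum_k a_k\binom nk,\qquad 0\leq a_k\leq\dim P(k).
\end{equation}
Put $M_e=\ker(P\to P^{\leq e})$. By maximality of $P^{\leq e}$, every nonzero quotient of $M_e$ has growth degree greater than $e$. This persists after extending the field, since it says that there are no nonzero morphisms to certain simple functors.

The next lemma is essentially the computation in \cite{SS}.

\begin{lm}\label{lm:Linear}
Suppose that $\dim P(n)=a+mn$. Then $m_0=a$, $m_1=m$ and $\dim\bA_P=\binom{m+1}2+a$. For irreducible $X$ and $n\gg0$, the codimension of $X(n)$ is $sn+b$, for integers $s,b$ with $0\leq s\leq m$ and $|b|\leq a+m^2$.
\end{lm}
\begin{proof}
A nonzero homogeneous component $P_j$ with $j>0$ satisfies $P_j(n)=P_j(1)^n$, and a matrix acts through its entrywise $j$-th power. Functoriality forces $j$ to be a power of $p$. Frobenius maps are homeomorphisms, so we may assume that $P(V)=K^a\oplus(K^m\otimes V)$.

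Each $v\in K^m\otimes V$ has a smallest subspace $W\subseteq K^m$ with $v\in W\otimes V$. A closed subset that contains $(c,v)$ contains $\{c\}\times(W\otimes V')$ for all $V'$. Let $X$ be irreducible and let $r$ be the largest dimension of a space $W$ that occurs. The pairs $(c,W)$ with $\dim W=r$ that occur form an irreducible closed subset $B$ of $K^a\times\operatorname{Gr}(r,m)$. As the Grassmannian is proper, $X(V)$ is the union of the sets $\{c\}\times(W\otimes V)$ over $B$. Every pair $(r,B)$ arises in this way, and $d_X(n)=rn+\dim B$ for $n\geq r$. This gives the last assertion.

The number $\binom{r+1}2+\dim B$ increases strictly with $X$: if $(r',B')$ describes a subset of $X$ and $r'<r$, then $\dim B'\leq\dim B+r'(r-r')$. When this number is positive it can be lowered by exactly one. Namely, pass to a hypersurface in $B$ or, if $B=\{(c,W)\}$, to the family of all hyperplanes in $W$. Hence it equals $\dim X$.
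\end{proof}

\section{Tangent spaces}\label{sec:Tangent}

\begin{prop}\label{prop:Smooth}
Let $X\subseteq\bA_P$ be closed and irreducible. There exist $u$ and $h\in R[P(u)]$, not vanishing on $X$, with the following property. If $L$ is an algebraically closed $R$-field, $y\in X(u)(L)$ and $h(y)\neq0$, then for all $n\geq u$ the tangent space at $y$ of the reduced variety $X(n)(L)$ has dimension $d_X(n)$.
\end{prop}

These tangent spaces form a subfunctor of $\Sh_{L^u}P_L$, so $d_X(n)$ is a polynomial for $n\geq u$. Degrees and coefficients of $d_X$ will refer to this polynomial.

\begin{proof}
Replace $R$ by $R/\fp_X$. Then invert an element so that all weight spaces of $P$ become free; up to permutation there are only finitely many weights. In positive characteristic, pass also to the perfect closure. These steps are harmless, because we can raise $h$ to a power and multiply it by a nonzero constant. Now $R$ is a domain with perfect fraction field.

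Choose bases for the weight spaces of linear forms whose weights have support $\{1,\ldots,k\}$, $k\geq0$, and transport them along increasing injections. This gives sets of variables $\Omega_0\subseteq\Omega_1\subseteq\cdots$ with $R[P(n)]=R[\Omega_n]$. Strictly increasing maps $\theta$ of the positive integers act on their union $\Omega$. Order $\Omega$ first by weight, comparing weights at the last position where they differ, and then by a fixed order on each chosen basis. Every $\theta$ preserves this order.

Let $I\subseteq R[\Omega]$ be the prime ideal of $X$. Call $x\in\Omega$ a \emph{leader} if some $f\in I$ satisfies $\partial f/\partial x\notin I$ and $\partial f/\partial x'\in I$ for all $x'>x$. Let $\Lambda$ be the set of leaders. By the Jacobian criterion over a perfect field, the differentials of the elements of $I\cap R[\Omega_n]$ at the generic point of $X(n)$ span a space of dimension $|\Omega_n|-d_X(n)$. After clearing denominators, each vector in this space is itself such a differential. Hence
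\begin{equation}\label{eq:Leaders}
|\Omega_n\setminus\Lambda|\leq d_X(n).
\end{equation}

Apply Dickson's lemma to the gaps in the supports of the weights. It yields leaders $x_1,\ldots,x_r$ such that every leader has the form $\theta x_i$. Choose corresponding $f_1,\ldots,f_r\in I\cap R[\Omega_u]$, and put $h=\prod_i\partial f_i/\partial x_i$.

Take $y$ as in the statement, and a leader $\theta x_i\in\Omega_n$. For large $N$ and $t\in L$, define $\sigma_t\colon L^N\to L^u$ as follows: its $j$-th coordinate is $\xi_j+t\xi_{\theta(j)}$ if $\theta(j)>j$, and $\xi_j$ otherwise. For $x\in\Omega_u$ there is an $a\geq0$ with
\[
x\circ P(\sigma_t)=t^a\,\theta x+\text{a linear combination of variables of smaller weight},
\]
since the largest weight arises only from the summands $\xi_{\theta(j)}$. The polynomial $f_i\circ P(\sigma_t)$ vanishes on $X$. As $P(\sigma_t)y$ lies in $X$, the derivatives $\partial f_i/\partial x'$ with $x'>x_i$ vanish there. By the chain rule, the differential of $f_i\circ P(\sigma_t)$ at $y$ therefore involves no variable larger than $\theta x_i$. The coefficient of $\theta x_i$ is $t^a(\partial f_i/\partial x_i)(P(\sigma_t)y)$, which is nonzero for general $t$ because $P(\sigma_0)y=y$.

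Restricting to $P(n)$, we obtain $|\Omega_n\cap\Lambda|$ independent equations for the tangent space. So its dimension is at most $d_X(n)$ by \eqref{eq:Leaders}, and at least $d_X(n)$ by (D1).
\end{proof}

\section{Translations}\label{sec:Trans}

In this section and the next, the base is an algebraically closed field $K$.

\subsection{A subfunctor attached to a closed subset}
Let $X\subseteq\bA_P$ be closed and irreducible. Let $L$ be an algebraic closure of the union of the function fields of the $X(n)$. Let $x_n\in X(n)(L)$ be the generic points; they are compatible with the projections.

\begin{prop}\label{prop:Trans}
Let $M\subseteq P$ be a subfunctor with $M(0)=0$. Assume that no two distinct degrees occurring in $M$ have a power of $p$ as their ratio. Then there are a subfunctor $H\subseteq M_L$ and a space $U=L^u$ such that:
\begin{enumerate}
\item[(a)] for all $n$, $\dim H(n)\leq\dim\{m\in M_L(n)\mid x_n+m\in X_L(n)\}$;
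\item[(b)] if $y\in X_L(U\oplus V)$ projects to $x_u$, and $m\in M_L(V)$ satisfies $y+m\in X_L(U\oplus V)$, then $m\in H(V)$.
\end{enumerate}
\end{prop}
\begin{proof}
Fix $n$, and write $t\cdot m=P(t\id)m$. This action has positive weights on $M(n)$. Let $\Phi$ be the variety in (a). Let $J\subseteq K[P(n)\times M(n)]$ be the ideal of the set of pairs $(y,m)$ with $y,y+m\in X(n)$.

Decompose $F\in J$ as $\sum_lF_l$, where $F_l(y,t\cdot m)=t^lF_l(y,m)$. If $F(x_n,-)\neq0$, let $k$ be minimal with $F_k(x_n,-)\neq0$, and put
\[
\widehat F(t,y,m)=\sum_{l\geq k}t^{l-k}F_l(y,m).
\]
Since $x_n$ is generic, the $F_l$ with $l<k$ vanish on $X(n)\times M(n)$. Therefore
\begin{equation}\label{eq:Hat}
\widehat F(t,y,m)=0\quad\text{whenever $t\neq0$ and $y,\ y+t\cdot m\in X_L(n)$.}
\end{equation}
Let $C_n\subseteq M_L(n)$ be the common zero set of all $\widehat F(0,x_n,-)$.

Up to scalars, the $F(x_n,-)$ are the elements of an ideal of $K(x_n)[M(n)]$ that defines $\Phi$, and $C_n$ is defined by its ideal of lowest-weight forms. By the usual degeneration to an initial ideal, $C_n$ is thus the fibre over $t=0$ of the closure $Z$ of $\{(t,m)\mid t\neq0,\ t\cdot m\in\Phi\}$. In particular, $0\in C_n$ and $\dim C_n\leq\dim\Phi$.

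We claim that $C_n$ is a linear subspace. If $(t,m),(t,m')\in Z$ and $t\neq0$, then \eqref{eq:Hat} gives
\[
\widehat F(t,x_n+t\cdot m,m'-m)=0.
\]
As $Z\times_{\bA^1}Z$ is flat over $\bA^1$, the locus $t\neq0$ is dense in it, and the identity holds for $t=0$ as well. So $C_n$ is closed under subtraction. A closed subgroup of a vector group is cut out by additive polynomials, since the quotient is again a vector group \cite[3.4.7]{Spr}. As $C_n$ is stable under the action of $t$, we can choose these polynomials homogeneous for that action. By the hypothesis on the degrees, each of them involves only one homogeneous component of $M$, and is then a power of a linear form. This proves the claim.

It follows that
\[
H_n(V)=\{m\in M_L(V)\mid P(\varphi)m\in C_n\text{ for all }\varphi\colon V\to L^n\}
\]
defines a subfunctor of $M_L$. Put $H=\bigcap_nH_n$. Then $H(n)\subseteq C_n$, which gives (a). Since $M_L$ has finite length, $H=\bigcap_{n\leq u}H_n$ for some $u$.

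Take $y,m$ as in (b), $n\leq u$ and $\varphi\colon V\to L^n$. Let $\psi_t\colon U\oplus V\to L^n$ be the projection on $U$ and $t\varphi$ on $V$. Then $P(\psi_t)(y+m)=P(\psi_t)y+t\cdot P(\varphi)m$. By \eqref{eq:Hat}, $\widehat F(t,P(\psi_t)y,P(\varphi)m)$ vanishes for $t\neq0$, and hence for $t=0$. As $P(\psi_0)y=x_n$, we get $P(\varphi)m\in C_n$. This proves (b).
\end{proof}

\subsection{Subsets of small codimension}

\begin{cor}\label{cor:Pullback}
If $X$ is irreducible and $\dim P(n)-d_X(n)=O(n^e)$, then $X$ is the preimage of a closed subset of $\bA_{P^{\leq e}}$.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:Trans} to a homogeneous component $M$ of $M_e$. By (b), the generic fibre of $X(u+n)\to P(u+n)/M(n)$ over its image has dimension at most $\dim H(n)$; here $M(n)$ is placed on the last $n$ coordinates. So $X(u+n)$ has codimension at least $\dim(M_L/H)(n)$. Nonzero quotients of $M_L$ have growth degree greater than $e$, whence $H=M_L$. By (a), each $X(n)$ is stable under translation by $M(n)$. This holds for all components $M$ of $M_e$.
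\end{proof}

\subsection{The leading coefficient}

\begin{prop}\label{prop:Drops}
Let $P$ have growth degree at most $e$, where $e\geq1$. Along a descending chain of irreducible closed subsets $X$ of $\bA_P$, the coefficient of $n^e$ in $d_X$ drops at most $m_e(P)$ times.
\end{prop}
\begin{proof}
Discard the constant part of $P$, and compose the other homogeneous components with Frobenius twists so that degrees whose ratio is a power of $p$ become equal. Replace each $X$ by the closure of its image. This preserves inclusions and $m_e$, and changes $d_X$ by a bounded amount. So we may apply Proposition~\ref{prop:Trans} with $M=P$.

For $n\gg0$, let $\mathcal S\subseteq\End(P(n))$ be the algebra spanned by the $P(\varphi)$ with $\varphi\in\End(K^n)$. Its simple modules are the $S(n)$, where $S$ runs over the distinct composition factors of $P$. Lift the primitive central idempotents of $\mathcal S/\operatorname{rad}\mathcal S$ to orthogonal idempotents $\varepsilon_S\in\mathcal S$ with sum $1$. They depend on $n$ but not on $X$. For every subfunctor $H$ of $P_L$ we have
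\[
\dim\varepsilon_SH(n)=[H:S_L]\dim S(n),
\]
where $[H:S_L]$ is the composition multiplicity.

Let $H$ and $u$ belong to $X$. Write $P(u+n)=Q(n)\oplus P(n)$, where $Q(n)$ is the kernel of the projection to the last $n$ coordinates. Then $\dim Q(n)=O(n^{e-1})$. The $Q(n)$-component of a point determines its projection to $P(u)$. By (b), the generic fibre of $X(u+n)$ over its image in $Q(n)$ lies in a coset of $H(n)$. Since $X(u+n)$ projects onto $X(n)$, we find
\begin{equation}\label{eq:Idem}
\dim\varepsilon_SX(n)\leq[H:S_L]\dim S(n)+O(n^{e-1}).
\end{equation}
On the other hand, (a) gives
\[
\sum_S[H:S_L]\dim S(n)=\dim H(n)\leq d_X(n)\leq\sum_S\dim\varepsilon_SX(n).
\]
So all these inequalities, including each instance of \eqref{eq:Idem}, are equalities up to $O(n^{e-1})$. For $S$ of growth degree $e$ this means that
\[
[H:S_L]=\lim_{n\to\infty}\frac{\dim\varepsilon_SX(n)}{\dim S(n)}.
\]
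Hence these nonnegative integers cannot increase when $X$ shrinks. They determine the coefficient of $n^e$ in $d_X$, and their sum is at most $m_e(P)$.
\end{proof}

\section{Constructing closed subsets}\label{sec:Rich}

\subsection{Rich subsets}
A family of closed subsets of $X$ is \emph{dense} if no proper closed subset of $X$ contains all its members. Equivalently, its union is dense in every $X(n)$. For irreducible $Y\subseteq X$ and an integer $C\geq0$, write $Y\prec_CX$ if $d_X(n)-d_Y(n)>C(n+1)$ for at least one $n$. Thus $\prec_0$ is strict inclusion.

\begin{de}
By recursion on the ordinal $\beta$, an irreducible closed subset $X$ is \emph{$(\beta,C)$-rich} if, for each $\gamma<\beta$, the $(\gamma,C)$-rich subsets $Y\prec_CX$ are dense in $X$. It is \emph{$\beta$-rich} if this holds for all $C$. A functor $P$ is $\beta$-rich if $\bA_P$ is.
\end{de}

Every irreducible $X$ is $0$-rich, and richness passes to smaller ordinals and to suprema. An irreducible set with a dense family of $(\beta,C)$-rich subsets is itself $(\beta,C)$-rich.

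\begin{lm}\label{lm:RichBounds}
If $X$ is $(\beta,0)$-rich, then $\dim X\geq\beta$, and $\ell(W\cup X)\geq\ell(W)+\omega^\beta$ for every closed $W$ that does not contain $X$.
\end{lm}
\begin{proof}
Use induction on $\beta$. The first assertion and the case $\beta=0$ are immediate. For $\gamma<\beta$, density and irreducibility provide $(\gamma,0)$-rich subsets $Y_1,Y_2,\ldots\subsetneq X$ with $Y_i\not\subseteq W\cup Y_1\cup\cdots\cup Y_{i-1}$. Hence $\ell(W\cup X)\geq\ell(W)+\omega^\gamma k$ for all finite $k$.
\end{proof}

\subsection{From a shift back to the functor}
Call a linear map $U\oplus V\to U\oplus V'$ a \emph{$U$-map} if it is the identity on $U$. It induces a map $V\to V'$ on the quotients.

\begin{lm}\label{lm:Sweep}
Let $F\subseteq\Sh_UP$ be a subfunctor that is stable under $U$-maps. Let $\pi\colon F\to G$ be a surjection of polynomial functors that intertwines each $U$-map with its induced map. If $G$ is $\beta$-rich and $z\in P(U)$, then the smallest closed subset of $\bA_P$ that contains all $z+F(V)\subseteq P(U\oplus V)$ is $\beta$-rich.
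\end{lm}
\begin{proof}
For irreducible $Y\subseteq\bA_G$ put $\widetilde Y(V)=z+\pi^{-1}(Y(V))$. These sets are stable under $U$-maps. Let $s(Y)$ be the smallest closed subset of $\bA_P$ that contains them. A general linear map $U\oplus V'\to U\oplus V$ is injective on $U$, so it is a $U$-map followed by an automorphism. Therefore
\[
s(Y)(U\oplus V)=\overline{\GL(U\oplus V)\,\widetilde Y(V)}.
\]
It follows that $s(Y)$ is irreducible, and that $s$ preserves inclusions and dense families.

Put $u=\dim U$ and $n=\dim V$. The invertible $U$-maps form a subgroup of codimension $u(u+n)$, so
\[
0\leq d_{s(Y)}(u+n)-d_Y(n)-\dim(\ker\pi)(n)\leq u(u+n).
\]
With $C'=(C+u)(u+1)$, the relation $Y'\prec_{C'}Y$ thus implies $s(Y')\prec_Cs(Y)$. By induction on $\beta$, if $Y$ is $(\beta,C')$-rich then $s(Y)$ is $(\beta,C)$-rich. Now take $Y=\bA_G$.
\end{proof}

\begin{lm}\label{lm:Extension}
Let $M\subseteq P$ be an $\alpha$-rich subfunctor. The preimage in $\bA_P$ of a $\beta$-rich subset $Z$ of $\bA_{P/M}$ is $(\alpha+\beta)$-rich.
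\end{lm}
\begin{proof}
Let $z\in P(U)$ be any point of the preimage. Lemma~\ref{lm:Sweep}, with $F=\Sh_UM$ and $G=M$, gives an $\alpha$-rich subset of the preimage through $z$. This settles the case $\beta=0$. Taking preimages preserves $\prec_C$ and density, so for each $C$ the general case follows by induction on $\beta$.
\end{proof}

\subsection{Rich functors}

\begin{prop}\label{prop:Rich}
\begin{enumerate}
\item[(a)] A functor with at least $3k$ composition factors of growth degree $2$ is $\omega k$-rich.
\item[(b)] A functor of growth degree $e\geq3$ is $\omega^{e-1}$-rich.
\end{enumerate}
\end{prop}
\begin{proof}
(a) By Lemma~\ref{lm:Extension} we may take $k=1$. Then $\dim P(r)\geq3\binom r2$ by \eqref{eq:Binom}. For a $\GL_r$-stable irreducible closed $B\subseteq P(r)$, let $X_B$ be the smallest closed subset containing $B$. It is irreducible, and $X_B(r)=B$.

Fix $C$ and put $c=C(r+1)+1$. We claim that $X_B$ is $(j,C)$-rich if $\dim B\geq r^2+jc$. For $j>0$, Rosenlicht's theorem \cite{Ros} gives at least $\dim B-r^2\geq c$ algebraically independent invariant rational functions on $B$. Consider the general fibres of $c$ of them. The closures of their components are $\GL_r$-stable, have codimension $c$, and have dense union. So the claim follows by induction on $j$.

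For fixed $j$ and $C$, the claim applies to $B=P(r)$ for all large $r$. The sets $X_{P(r)}$ are dense in $\bA_P$, so $P$ is $j$-rich for every finite $j$.

(b) We use induction on $e$. Let $d$ be the degree of $P$. Decompose $\Sh_UP=G_0\oplus\cdots\oplus G_d$ by the degree in $U$, so that $G_0=P$. The subfunctor $F_a=G_a\oplus\cdots\oplus G_d$ and its projection to $G_a$ satisfy the hypotheses on $F$ and $\pi$ in Lemma~\ref{lm:Sweep}.

With $u=\dim U$, the polynomial $\dim P(u+n)-\dim P(n)$ has degree $e-1$, and its leading coefficient tends to infinity with $u$. There are only finitely many simple functors of degree at most $d$. So, given $k$, for each large $u$ some $G_a$ has at least $3k$ composition factors of growth degree $e-1$. This $G_a$ is $\omega^{e-2}k$-rich, by (a) if $e=3$, and by induction and Lemma~\ref{lm:Extension} if $e>3$. By Lemma~\ref{lm:Sweep}, every $z\in P(U)$ lies in an $\omega^{e-2}k$-rich subset. Hence $P$ is $\omega^{e-2}k$-rich for all $k$.
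\end{proof}

\section{Proof of the main theorems}\label{sec:Proof}

Until the end of \S\ref{ssec:Dim}, $R$ and $P$ are as in Theorem~\ref{thm:Main}, and $X,Y$ denote irreducible closed subsets.

\subsection{Small relative codimension}
For $e\geq1$, let $\mathcal P_e(X)$ be the poset of all $Y\subseteq X$ with $d_X(n)-d_Y(n)=O(n^e)$. Let $\rho_e(X)$ be the rank of $X$ in this poset. Put $\rho_0(X)=0$.

\begin{lm}\label{lm:Bounded}
For $Y\in\mathcal P_e(X)$, the coefficient of $n^e$ in $d_X-d_Y$ is bounded independently of $Y$. For $e=1$, only finitely many polynomials $d_Y$ occur.
\end{lm}
\begin{proof}
We use Noetherian induction on $X$. Take $u$ and $h$ from Proposition~\ref{prop:Smooth}. If $Y$ lies in one of the finitely many components $Z$ of $X\cap Z_h$, then (D2) gives $Z\in\mathcal P_e(X)$ and $Y\in\mathcal P_e(Z)$, and the induction hypothesis applies.

Otherwise, let $L$ be an algebraic closure of the residue field of $\fp_Y$, and choose $y\in Y(u)(L)$ with $h(y)\neq0$. The tangent spaces at $y$ of the varieties $X_L(L^u\oplus V)$ form a subfunctor $Q$ of $\Sh_{L^u}P_L$ with $\dim Q(n)=d_X(u+n)$. The tangent cones at $y$ of the equidimensional varieties $Y_L(L^u\oplus V)$ form a closed subset of $\bA_Q$, whose value at $L^n$ has dimension $d_Y(u+n)$. Some component has this dimension for all $n\gg0$. By Corollary~\ref{cor:Pullback}, that component is a preimage from $Q^{\leq e}$.

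So, for $n\gg0$, $(d_X-d_Y)(u+n)$ is the codimension of an irreducible closed subset of $\bA_{Q^{\leq e}}$. The coefficients $a_0,\ldots,a_e$ in \eqref{eq:Binom} for $Q^{\leq e}$ are at most the largest rank of $P(u+e)$, which does not depend on $Y$. This proves the first assertion, and Lemma~\ref{lm:Linear} gives the second.
\end{proof}

\begin{lm}\label{lm:Blocks}
We have $\rho_e(X)<\omega^e$ for all $e\geq0$.
\end{lm}
\begin{proof}
Distinct members $Y$ of a chain have distinct pairs $(\fp_Y,d_Y)$, and at most $\dim R+1$ primes occur. So Lemma~\ref{lm:Bounded} bounds the lengths of chains in $\mathcal P_1(X)$, which settles $e=1$.

Let $e\geq2$. For $Y\in\mathcal P_e(X)$, let $k(Y)$ be $e!$ times the coefficient of $n^e$ in $d_X-d_Y$. By (D2) and Lemma~\ref{lm:Bounded}, this is an integer in a fixed interval $[0,c]$, and it does not decrease when $Y$ shrinks. By induction on $e$, the function
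\[
Y\mapsto\omega^{e-1}(c-k(Y))+\rho_{e-1}(Y)
\]
is strictly increasing on $\mathcal P_e(X)$, with values below $\omega^e$.
\end{proof}

\subsection{Admissible chains}
Define the codimension polynomial $c_X(n)=\dim P_{\fp_X}(n)-d_X(n)$, and put $e(X)=\max(1,\deg c_X)$. If $Y\subseteq X$, then $c_Y\geq c_X-\dim R$ by (D2) and projectivity. In particular, $e(Y)\geq e(X)$.

Call a step $X\supsetneq Y$ \emph{admissible} if $e(Y)=1$, or if $c_X$ and $c_Y$ have different leading terms. A chain is admissible if all its steps are.

\begin{lm}\label{lm:Chains}
Let $X_0\supsetneq\cdots\supsetneq X_k$ be admissible, and put $\fp=\fp_{X_k}$ and $m_e=m_e(P_\fp)$. The number of $i\geq1$ with $e(X_i)=e$ is at most $m_e$ if $e\geq2$, and at most $\binom{m_1+1}2+m_0+\hgt\fp$ if $e=1$.
\end{lm}
\begin{proof}
Localise at $\fp$ and use induction on $\hgt\fp$. If the height is zero, Lemma~\ref{lm:Closure} allows us to work over an algebraically closed field. By Corollary~\ref{cor:Pullback}, the $X_i$ with $e(X_i)=e$ are preimages from $P^{\leq e}$. For $e=1$ we apply Lemma~\ref{lm:Linear}. For $e\geq2$, their codimension polynomials have distinct nonzero coefficients of $n^e$. We put $\bA_{P^{\leq e}}$ in front of their images and apply Proposition~\ref{prop:Drops}.

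If the height is positive, let $r\in\fp$ be part of a system of parameters. Put $X_k'=X_k$. Going upwards, let $X_i'$ be a component of $X_i\cap Z_r$ that contains $X'_{i+1}$. For $n\gg0$, the generic point of $X_i'(n)$ is a generic point of a fibre of $X_i(n)\to\Spec(R)$. By (D1) and (D2), the polynomials $d_{X_i'}$ and $d_{X_i}$ therefore differ by a constant.

If $r$ vanishes on $X_i$, then $X_i'=X_i\supsetneq X_{i+1}=X_{i+1}'$. If $r$ does not vanish on $X_{i+1}$, then again $X_i'\neq X_{i+1}'$. Otherwise we would have $X_i'(n)\subsetneq X_{i+1}(n)\subsetneq X_i(n)$ for $n\gg0$, against Krull's principal ideal theorem. So at most one step collapses, and by admissibility it has $e(X_{i+1})=1$. Deleting it leaves an admissible chain over $R/(r)$, whose dimension is $\hgt\fp-1$. The induction hypothesis finishes the proof.
\end{proof}

\subsection{The dimension}\label{ssec:Dim}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
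The lengths of the functors $P_\fp$ are bounded, so the maximum in the theorem exists. Call it $\Delta$.

\emph{Upper bound.} Give an admissible chain $X_0\supsetneq\cdots\supsetneq X_k$ the weight
\[
\omega^{e(X_k)-1}+\cdots+\omega^{e(X_1)-1}.
\]
By Lemma~\ref{lm:Chains}, only finitely many weights occur, and all are at most $\Delta$. Let $\mu(X)$ be the largest weight of an admissible chain that starts at $X$, and put
\[
\nu(X)=\mu(X)+\rho_{e(X)-1}(X).
\]
We check that $\nu$ is strictly increasing. If $X\supsetneq Y$ is admissible, then Lemma~\ref{lm:Blocks} gives
\begin{equation}\label{eq:Nu}
\nu(Y)<\mu(Y)+\omega^{e(Y)-1}\leq\mu(X)\leq\nu(X).
\end{equation}
If it is not admissible, then $c_X$ and $c_Y$ have the same leading term, of some degree $e\geq2$. We can then replace $Y$ by $X$ at the start of any admissible chain, so $\mu(Y)\leq\mu(X)$. Also $Y\in\mathcal P_{e-1}(X)$, so $\rho_{e-1}(Y)<\rho_{e-1}(X)$. Again $\nu(Y)<\nu(X)$.

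Hence $\dim X\leq\nu(X)$ for all $X$. A component $X$ of $\bA_P$ has $c_X=0$, so that $\dim X\leq\mu(X)\leq\Delta$.

\emph{Lower bound.} First let $R$ be an algebraically closed field, and let $M\subseteq P$ be a subfunctor. Every irreducible $Z\subseteq\bA_{P/M}$ contains a point of $(P/M)(0)$, whose preimage is a translate of $\bA_M$ by an element of $P(0)$. By induction on $Z$, the preimage of $Z$ has dimension at least $\dim\bA_M+\dim Z$. In particular,
\begin{equation}\label{eq:Super}
\dim\bA_P\geq\dim\bA_M+\dim\bA_{P/M}.
\end{equation}

A functor $S$ of growth degree $e\geq2$ has dimension at least $\omega^{e-1}$. For $e\geq3$ this follows from Proposition~\ref{prop:Rich} and Lemma~\ref{lm:RichBounds}. For $e=2$, consider the irreducible closed subsets generated by $S(r)$ for $r=0,1,\ldots$. They form an ascending chain with union $\bA_S$, and each is proper because its dimension function is at most $rn+\dim S(r)$. So infinitely many of them are distinct.

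In the filtration $\cdots\subseteq M_2\subseteq M_1\subseteq P$, the quotient $M_{e-1}/M_e$ has $m_e$ composition factors of growth degree $e$. Applying \eqref{eq:Super} repeatedly, and Lemma~\ref{lm:Linear} to $P/M_1$, we get $\dim\bA_P\geq\delta(P)$.

For general $R$, the part of $\bA_P$ over $\Spec(R/\fp)$ is irreducible. Its irreducible closed subsets $X$ with $\fp_X=\fp$ correspond to those over the residue field, so by Lemma~\ref{lm:Closure} it has dimension at least $\delta(P_\fp)$. A longest chain of primes below $\fp$ adds $\hgt\fp$ further steps.
\end{proof}

\subsection{The length}

\begin{proof}[Proof of Theorem~\ref{thm:Length}]
Write $\widetilde Z$ for the preimage of a closed subset $Z$ of $\bA_{P^{\leq2}}$. By Proposition~\ref{prop:Rich}(b) and Lemma~\ref{lm:Extension}, applied along a composition series that refines $\cdots\subseteq M_3\subseteq M_2$, the functor $M_2$ is $\alpha$-rich. So is $\widetilde Z$ for every irreducible $Z$, again by Lemma~\ref{lm:Extension}. For closed $Z'\subsetneq Z$, Lemma~\ref{lm:RichBounds} now gives $\ell(\widetilde Z)\geq\ell(\widetilde{Z'})+\omega^\alpha$. By induction, $\ell(\widetilde Z)\geq\omega^\alpha\ell(Z)$.

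For the converse, let $Y$ be irreducible and not of the form $\widetilde Z$. Then $e(Y)\geq3$ by Corollary~\ref{cor:Pullback}. By Lemma~\ref{lm:Chains}, admissible chains that begin with $\bA_P\supsetneq Y$ have weight at most $\alpha$. Hence the first inequality in \eqref{eq:Nu} gives $\dim Y<\alpha$.

For a closed subset $X$, let $Z_X$ be the largest closed subset with $\widetilde{Z_X}\subseteq X$. Let $X_1,\ldots,X_k$ be the components of $X$ that are not contained in $\widetilde{Z_X}$, listed by non-increasing dimension. Consider
\[
X\mapsto\omega^\alpha\ell(Z_X)+\omega^{\dim X_1}+\cdots+\omega^{\dim X_k}.
\]
The terms after the first add up to less than $\omega^\alpha$. When $X$ shrinks, either $Z_X$ shrinks, or $Z_X$ stays the same and the remaining sum drops as in the proof of \eqref{eq:Sum}. So the function is strictly increasing. Its value at $\bA_P$ is $\omega^\alpha\ell(\bA_{P^{\leq2}})$.
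\end{proof}

\subsection{Rings with Noetherian spectrum}

\begin{proof}[Proof of Corollary~\ref{cor:General}]
By the Friedlander--Suslin lemma over $R$ (see \cite[Section 5]{BDD}), $P$ is a quotient of a finite direct sum of copies of the functor $V\mapsto R[\operatorname{Hom}(R^d,V)]_{\leq d}^*$. Taking preimages embeds the poset of closed subsets of $\bA_P$ into that for this direct sum. So we may assume that $P$ has free values.

The ordinals $\delta(P_\fp)$ take finitely many values; let $\delta<\omega^d$ be the largest. For irreducible $X$, let $X^\circ$ be its fibre over the residue field of $\fp_X$. Theorem~\ref{thm:Main} gives $\dim X^\circ\leq\delta$. Hence
\[
X\mapsto(\delta+1)\cdot\dim(R/\fp_X)+\dim X^\circ
\]
is strictly increasing, and $\dim X<(\delta+1)(\dim R+1)$. By \eqref{eq:Sum},
\[
\ell(\bA_P)<\omega^{(\delta+1)(\dim R+1)}.
\]
The exponent is at most $\omega^d(\dim R+1)$, and it is less than $\omega^d$ if $\dim R$ is finite.

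Finally, let $R=K$ be an algebraically closed field. For $d\geq2$, the functor $(S^d)^{\oplus3k}$ is $\omega^{d-1}k$-rich by Proposition~\ref{prop:Rich} and Lemma~\ref{lm:Extension}, so it has length at least $\omega^{\omega^{d-1}k}$. For $d=1$, the constant functor $K^k$ is $(k,0)$-rich and has length at least $\omega^k$. In both cases the supremum of these lower bounds is $\omega^{\omega^d}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bass} H.~Bass, \emph{Descending chains and the Krull ordinal of commutative Noetherian rings}, J. Pure Appl. Algebra 1 (1971).

\bibitem{BDD} A.~Bik, A.~Danelon, J.~Draisma, \emph{Topological Noetherianity of polynomial functors II: base rings with Noetherian spectrum}, arXiv:2011.12739.

\bibitem{BDE} A.~Bik, J.~Draisma, R.~H.~Eggermont, \emph{Polynomials and tensors of bounded strength}, arXiv:1805.01816.

\bibitem{BDES} A.~Bik, J.~Draisma, R.~H.~Eggermont, A.~Snowden, \emph{The geometry of polynomial representations}, Int. Math. Res. Not. (2023), 14131--14195.

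\bibitem{BDS} A.~Bik, J.~Draisma, A.~Snowden, \emph{The geometry of polynomial representations in positive characteristic}, Math. Z. 310 (2025).

\bibitem{CDDEF} C.~H.~Chiu, A.~Danelon, J.~Draisma, R.~H.~Eggermont, A.~Farooq, \emph{Sym-Noetherianity for powers of GL-varieties}, Algebra Number Theory 19 (2025).

\bibitem{CDS} C.~H.~Chiu, A.~Danelon, A.~Snowden, \emph{The singular locus of a GL-variety}, arXiv:2605.30726.

\bibitem{Dan} A.~Danelon, \emph{Topological noetherianity for powers of algebraic representations}, arXiv:2601.23186.

\bibitem{Dr} J.~Draisma, \emph{Topological Noetherianity of polynomial functors}, J. Amer. Math. Soc. 32 (2019).

\bibitem{ES} R.~H.~Eggermont, A.~Snowden, \emph{Topological noetherianity for algebraic representations of infinite rank classical groups}, arXiv:1708.06420.

\bibitem{FS} E.~M.~Friedlander, A.~Suslin, \emph{Cohomology of finite group schemes over a field}, Invent. Math. 127 (1997).

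\bibitem{Gan} K.~Ganapathy, \emph{Ideal-theoretic non-noetherianity of polynomial functors in positive characteristic}, arXiv:2506.15134.

\bibitem{EGA} A.~Grothendieck, \emph{\'El\'ements de g\'eom\'etrie alg\'ebrique IV, troisi\`eme partie}, Publ. Math. IH\'ES 28 (1966).

\bibitem{Gul} T.~H.~Gulliksen, \emph{A theory of length for Noetherian modules}, J. Pure Appl. Algebra 3 (1973).

\bibitem{Kol} E.~R.~Kolchin, \emph{Differential algebra and algebraic groups}, Academic Press, 1973.

\bibitem{Mat} H.~Matsumura, \emph{Commutative ring theory}, Cambridge University Press, 1986.

\bibitem{Ros} M.~Rosenlicht, \emph{Some basic theorems on algebraic groups}, Amer. J. Math. 78 (1956).

\bibitem{SS} S.~V~Sam, A.~Snowden, \emph{GL-equivariant modules over polynomial rings in infinitely many variables. II}, arXiv:1703.04516.

\bibitem{Sei} A.~Seidenberg, \emph{On the dimension theory of rings II}, Pacific J. Math. 4 (1954).

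\bibitem{Spr} T.~A.~Springer, \emph{Linear algebraic groups}, second edition, Birkh\"auser, 1998.

\end{thebibliography}

\end{document}
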